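\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title[Turning points of rapidly rotating stars]{The Turning-Point Principle\\ for Rapidly Rotating Viscous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the turning-point principle for rigidly rotating viscous gaseous stars without assuming that the rotation is slow. For a generic pressure law and a generic angular momentum, the centrally condensed equilibria form smooth curves. Along them, the number of axisymmetric growing modes of the Navier--Stokes--Poisson system changes only at critical points of the mass, by a rule that can be read from the curve. No genericity is needed when the derivative of the density with respect to the enthalpy is convex. In that case the stars are parametrized by central density and angular velocity until the equator sheds mass or the Bernoulli constant stops increasing with the central density. On this family the sign of one Jacobian decides secular stability against all three-dimensional perturbations. Both results come from excluding neutral modes that are not tangent to the family of equilibria. The first uses integrals of harmonic polynomials over oblate spheroids, and the second an oscillation theorem derived from total positivity.
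\end{abstract}

\maketitle

\section{Introduction}

A barotropic viscous gas moving under its own gravity obeys the Navier--Stokes--Poisson (NSP) system
\[
 \rho_t+\nabla\cdot(\rho v)=0,\qquad
 \rho(v_t+v\cdot\nabla v)+\nabla P(\rho)=\nabla\cdot\mathbb T(v)+\rho\nabla U,\qquad
 U=|\cdot|^{-1}*\rho
\]
in the free domain $\{\rho>0\}$. The stress $\mathbb T$ has constant positive shear and bulk viscosities. The boundary moves with the gas and carries no traction. Write points as $p=(x,y,z)$, and let $r=(x^2+y^2)^{1/2}$. With the enthalpy $h(\rho)=\int_0^\rho P'(s)s^{-1}ds$, a body rotating rigidly with angular velocity $\omega$ is in equilibrium when
\begin{equation}\label{eq:eq}
 h(\rho)=w\quad\text{in }\Omega=\{\rho>0\},\qquad w:=U+\tfrac12\omega^2r^2-c .
\end{equation}
Here $c$ is the Bernoulli constant, and $w$ is defined on all of $\R^3$. The mass, moment of inertia and angular momentum are $M=\int\rho$, $I=\int r^2\rho$ and $J=\omega I$.

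On the real Hilbert space $X=L^2(\Omega;h'(\rho)\,dp)$ consider the forms
\[
 Q[\sigma]=\int h'(\rho)\sigma^2-\iint\frac{\sigma(p)\sigma(q)}{|p-q|},\qquad
 Q_J[\sigma]=Q[\sigma]+\frac{\omega^2}{I}\Big(\int r^2\sigma\Big)^2 .
\]
The second is the Hessian of the energy at fixed $J$. Let $X_0$ consist of the axisymmetric elements of $X$ with zero mass, and let $n^-$ denote the Morse index. Cheng, Lin and Wang \cite[Theorem~1.1]{CLW} proved that the number $N_+$ of axisymmetric growing modes of the linearized NSP system, counted with algebraic multiplicity, is
\begin{equation}\label{eq:CLW}
 N_+=n^-(Q_J|_{X_0}).
\end{equation}
Their formula holds under Hypothesis~\ref{hyp} below whenever $\Omega$ is axisymmetric, connected and Lipschitz. They then asked whether the mass curve at fixed $J$ determines $N_+$. They showed that it does for sufficiently small $J$, near the first mass maximum of the spherical family. We answer the question without these two restrictions.

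That a mass extremum at fixed $J$ signals instability is the classical turning-point argument \cite{Katz,Sorkin,FIS}. The difficulty is the converse, which requires every neutral mode to be tangent to the family of equilibria. For spherical stars this follows from uniqueness for an ordinary differential equation, and Lin and Zeng \cite{LZ} obtained a complete count in that way. Perturbation carries the property to slow rotation \cite{LW,CLW}; see also \cite{Wang}. At finite rotation there is no such reduction, and for a homogeneous liquid the converse is false. The Maclaurin spheroids become secularly unstable to an axisymmetric ring mode at a point that is not a turning point \cite{Bardeen}. Global continua of rotating stars were constructed in \cite{SW}, without information on stability. The rigorous turning-point theorems known to us all assume slow rotation or none.

We use the pressure laws of \cite{CLW}.

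\begin{hypothesis}\label{hyp}
$P\in C^4((0,\infty))\cap C^1([0,\infty))$, $P(0)=0$ and $P'>0$ on $(0,\infty)$. For some $K_0,a_0>0$ and $\gamma_0\in(4/3,2)$,
\[
 \tfrac{d^j}{ds^j}\big(P(s)-K_0s^{\gamma_0}\big)=O(s^{\gamma_0+a_0-j})\quad\text{as }s\downarrow0,\qquad 0\le j\le3 .
\]
\end{hypothesis}

We describe a pressure law by the function
\[
 f(\tau)=4\pi h^{-1}(\tau)\quad(\tau>0),\qquad f(\tau)=0\quad(\tau\le0).
\]
For the polytrope $P=K_0\rho^\gamma$ it is a multiple of $\tau_+^{\,n}$, where $n=1/(\gamma-1)$.

A \emph{star} is a solution $(\rho,\omega)$ of \eqref{eq:eq} with $\omega\ge0$ and $0\le\rho\in C_c(\R^3)$, such that $\Omega$ is nonempty and connected and $\rho$ is axisymmetric, even in $z$ and nonincreasing in $|z|$. The conditions in $z$ are the classical equatorial symmetry \cite{Lich}. A star is
\begin{itemize}
\item \emph{regular} if $\nabla w\ne0$ on $\partial\Omega$;
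\item \emph{centrally condensed} if it is regular, $\rho$ attains its maximum only at the origin, and $w_{rr}(0)<0$;
\item \emph{spheroidal} if $\rho$ is nonincreasing in $r$.
\end{itemize}
A spheroidal star of equatorial radius $R$ is regular unless $w_r(R,0)=0$. In that case gravity and centrifugal force balance at the equator, and the star is \emph{at mass shedding}. Stars converge if their angular velocities converge and their densities converge uniformly, with supports in a fixed ball.

Fix a law $f_0$ satisfying Hypothesis~\ref{hyp} and a compact interval $K$ of positive enthalpies in its domain. Let $\mathcal P$ be the set of $f=f_0+g$ with $g\in C^4(\R)$, $\operatorname{supp}g\subset K$ and $f'>0$ on $K$. We give $\mathcal P$ the $C^4$ topology. All its members satisfy Hypothesis~\ref{hyp}.

\begin{theorem}\label{thm:generic}
For all $(f,J)$ in a residual subset of $\mathcal P\times(0,\infty)$ the following holds. The set $\mathcal C$ of all centrally condensed stars with angular momentum $J$ and with $w(0)$ in the interior of $K$ is locally a regular $C^2$ curve. Let a prime denote differentiation along it.
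\begin{enumerate}
\item $M'$ and $c'$ never vanish together. The kernel of $Q_J|_{X_0}$ is larger than $\R\,\partial_z\rho$ if and only if $M'=0$.
\item $N_+$ is locally constant on $\{M'\ne0\}$. Near any point where $M'=0$ there is an integer $k\ge0$ such that
\[
 N_+=\begin{cases}k,&M'c'\ge0,\\ k+1,&M'c'<0.\end{cases}
\]
\item If $f$ is convex, the spheroidal stars form a union of components of $\mathcal C$. These components can end only at mass shedding or where $w(0)$ reaches an endpoint of $K$.
\end{enumerate}
\end{theorem}

Thus the plane curve $(M,c)$ and a single value of $N_+$ determine $N_+$ on a whole component, through any number of mass extrema and at any speed of rotation. Convexity of $f$ means that $P'(\rho)/\rho$ is nonincreasing. It holds for the laws with $\gamma_0=5/3$ in \cite[Example~5.7]{CLW}, and for their neighbors in $\mathcal P$.

The second theorem applies to prescribed laws. Let $\mu=\rho(0)$. On the spherical family $c=M/R$, and $\mu_e\in(0,\infty]$ denotes the first critical point of this function of $\mu$.

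\begin{theorem}\label{thm:convex}
Assume Hypothesis~\ref{hyp} and that $f'$ is convex. For each $\mu\in(0,\mu_e)$ there are $\omega_*(\mu)\in(0,\infty)$ and a unique continuous path of regular spheroidal stars with central density $\mu$ and angular velocity $\omega\in[0,\omega_*(\mu))$, with the following properties.
\begin{enumerate}
\item The set $\mathcal D=\{(\mu,\omega):\omega<\omega_*(\mu)\}$ is open in $(0,\mu_e)\times[0,\infty)$. On it $M,J,c$ are $C^1$, and $\partial_\mu c>0$. As $\omega\uparrow\omega_*(\mu)$, either every limit star is at mass shedding, or the stars converge to a regular star at which $\partial_\mu c=0$ and $\partial_\mu M<0$.
\item With $\Theta=\partial_\mu M\,\partial_\omega J-\partial_\omega M\,\partial_\mu J$, throughout $\mathcal D$
\[
 N_+=\begin{cases}0,&\Theta\ge0,\\ 1,&\Theta<0.\end{cases}
\]
In particular, $N_+=0$ wherever $\partial_\mu M\ge0$.
\item The same number is the Morse index of $Q_J$ on $\{\sigma\in X:\int\sigma=0,\ \int p\,\sigma=0\}$, with no symmetry imposed. If $\Theta>0$, then $Q_J$ is positive definite on this space.
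\end{enumerate}
\end{theorem}

Where $\partial_\omega J\ne0$, the Jacobian $\Theta$ equals $\partial_\omega J$ times the derivative of $M$ with respect to $\mu$ at fixed $J$. For slow rotation, (2) is therefore the criterion of \cite[Theorem~1.2]{CLW}. The hypothesis holds for polytropes with $4/3<\gamma\le3/2$. It also holds for laws that soften at high density, such as $f(\tau)=\tau^{5/2}+\tau^4$, whose exponent falls from $7/5$ to $5/4$.

\begin{corollary}\label{cor:poly}
If $P=K_0\rho^\gamma$ with $4/3<\gamma\le3/2$, then $\Theta>0$ throughout $\mathcal D$.
\end{corollary}

We outline the proofs. A neutral mode that survives every change of the pressure law must have zero integral over each region $\{w>t\}$. Near the center these regions are approximately spheroids, and rotation makes them strictly oblate. An even axisymmetric harmonic polynomial never has zero integral over such a spheroid. The mode therefore vanishes to infinite order at the center, and hence identically. Theorem~\ref{thm:generic} follows by transversality, in the manner of \cite{Smale,Uhl}.

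For Theorem~\ref{thm:convex} we show that the potential $a=4\pi/h'(\rho)$ of the linearized equilibrium equation is supermodular in $(r,|z|)$. The semigroup of $-\Delta-a$, normalized by the ground state, then preserves monotone functions. Consequently the first mode to become neutral is monotone after the same normalization. It must change both the mass and the central density, and so it is visible on the family of equilibria.

This replaces Sturm's theorem, as the oscillation estimate of \cite{FL} does for fractional ground states. Its tools are known. Total positivity comes from \cite{AD,KR}. Its use for diffusions and Schr\"odinger ground states appears in \cite{HP,WJWC}, and monotone second eigenfunctions of attractive dynamics appear in \cite{Nacu}. The shape estimates adapt the moving plane method \cite{BN}. Part (3) agrees with the numerical finding that soft polytropes have no bar instability \cite{James}.

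The two theorems leave a gap. Theorem~\ref{thm:generic} does not decide whether a prescribed law is generic. Theorem~\ref{thm:convex} forces $\gamma_0\le3/2$ and stops at the first zero of $\partial_\mu c$. We do not prove that mass shedding or loss of stability always comes before that zero, even for polytropes.

Section~\ref{sec:osc} contains the oscillation theorem. Sections~\ref{sec:equil} and~\ref{sec:sph} establish the properties of equilibria that we need. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:gen}, and Theorem~\ref{thm:convex} and its corollary in Section~\ref{sec:conv}.

\section{An abstract oscillation theorem}\label{sec:osc}

In this section $N\in\{3,5\}$, $\R^N=\R^{N-1}\times\R$, and $r$ is the norm of the first component. We call a function \emph{symmetric} if it depends only on $r$ and $|z|$, and then regard it as a function on $[0,\infty)^2$. This quadrant is ordered componentwise, with minimum $p\wedge q$ and maximum $p\vee q$. A function $a$ is \emph{supermodular} if $a(p)+a(q)\le a(p\wedge q)+a(p\vee q)$. We write $G=(-\Delta)^{-1}$.

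\begin{theorem}\label{thm:osc}
Let $a\ge0$ be symmetric, continuous, compactly supported, nonincreasing and supermodular. Suppose that $H=-\Delta-a$, acting on the symmetric functions in $L^2(\R^N)$, has exactly one negative eigenvalue, counted with multiplicity.
\begin{enumerate}
\item If $\ker H\ne\{0\}$, then $\ker H$ contains a function $\phi$ with $\int a\phi>0$.
\item If $N=3$, the bounded symmetric solutions of $HY=0$ form a line. It is spanned by a solution with $Y(0)<0$ and $Y(\infty)\ge0$. If $Y(\infty)=0$, then $\int aY>0$.
\end{enumerate}
\end{theorem}

Let $e>0$ be the normalized ground state and $E<0$ its eigenvalue. The function $e$ is continuous and decays exponentially. Let $\cK$ be the $L^2$ closure of the set of products $ge$, with $g$ symmetric, bounded, continuous and nondecreasing. It is a convex cone that contains $\pm e$. If $F\in\cK$ is continuous, then $F/e$ is nondecreasing.

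\begin{lemma}\label{lem:cone}
The function $e$ is nonincreasing, $e^{-tH}\cK\subset\cK$ for $t\ge0$, and $\cK-\cK$ is dense.
\end{lemma}

\begin{proof}
We use the four functions theorem \cite[Theorem~2.1]{KR}. For a $\sigma$-finite product measure on $[0,\infty)^2$ and nonnegative $f_i$, it says that if $f_1(p)f_2(q)\le f_3(p\wedge q)f_4(p\vee q)$ for all $p,q$, then $\int f_1\int f_2\le\int f_3\int f_4$.

For nonnegative symmetric $F_1,F_2\in C_0\cap L^2$, write $F_1\preceq F_2$ if
\[
 F_1(p)F_2(q)\le F_1(p\wedge q)F_2(p\vee q)\qquad\text{for all }p,q .
\]
Multiplication by $e^{ta}$ preserves this relation, because $a$ is supermodular. We check that $e^{t\Delta}$ does too. The radial heat kernel in dimension $d\ge1$ is a constant times $e^{-(r^2+r'^2)/4t}\Phi_d(rr'/2t)$, where $\Phi_d$ is a power series with nonnegative coefficients. Since $u\mapsto\log\Phi_d(e^u)$ is convex, the logarithm of the kernel is supermodular in $(r,r')$. With respect to $r^{N-2}dr\,dz$, the kernel $k$ of $e^{t\Delta}$ is a product of two such kernels. Hence
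\[
 k(p,p')k(q,q')\le k(p\wedge q,p'\wedge q')\,k(p\vee q,p'\vee q').
\]
Apply the four functions theorem to $k(p,\cdot)F_1$, $k(q,\cdot)F_2$, $k(p\wedge q,\cdot)F_1$ and $k(p\vee q,\cdot)F_2$. It gives $e^{t\Delta}F_1\preceq e^{t\Delta}F_2$. By the Trotter formula in $C_0$, the semigroup $e^{-tH}$ preserves $\preceq$. The same formula shows that it preserves nonnegative nonincreasing functions.

A Gaussian $F$ is nonincreasing and satisfies $F\preceq F$. As $t\to\infty$, the functions $e^{tE}e^{-tH}F$ converge uniformly to a positive multiple of $e$. Hence $e$ is nonincreasing and $e\preceq e$.

If $g\ge0$ is bounded, continuous and nondecreasing, it follows that $e\preceq ge$, and so $e\preceq e^{-tH}(ge)$. Taking $q\le p$ in the definition shows that the bounded function $e^{-tH}(ge)/e$ is nondecreasing. Adding constants to $g$ and passing to limits gives $e^{-tH}\cK\subset\cK$.

Finally, let $g$ be smooth and supported in $[0,L]^2$, and put $\chi=\min(r,L)+\min(|z|,L)$. For large $C$, both $g+C\chi$ and $C\chi$ are nondecreasing. Thus $ge\in\cK-\cK$.
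\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
We first note the following fact. Suppose that $\phi\ne0$ solves $H\phi=0$ and tends to zero at infinity, that $\phi/e$ is nondecreasing, and that $\int\phi e=0$. Then
\begin{equation}\label{eq:mass}
 \int a\phi>0 .
\end{equation}
Indeed, $\phi$ is positive at some point $(r_0,z_0)$, and hence on $\{r\ge r_0,\ |z|\ge z_0\}$. The leading term of its multipole expansion at infinity is therefore a nonzero spherical harmonic that is nonnegative on a dense set of directions. It must be a positive constant. That constant is a positive multiple of $\int a\phi$.

(1) Since $H\ge0$ on $e^\perp$, the projection $\Pi$ onto $\ker H$ is given by
\[
 \Pi F=\lim_{t\to\infty}e^{-tH}\big(F-\langle F,e\rangle e\big).
\]
By Lemma~\ref{lem:cone}, $\Pi\cK\subset\cK$, and $\Pi\cK\ne\{0\}$ if $\Pi\ne0$. Apply \eqref{eq:mass} to a nonzero element of $\Pi\cK$.

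(2) Every bounded solution has the form $Y=\theta+G(aY)$ with $\theta=Y(\infty)$. Put $m=\int aY$. In three dimensions a solution belongs to $L^2$ exactly when $\theta=m=0$. Part (1) therefore gives $\ker H=\{0\}$, and the map $Y\mapsto(\theta,m)$ is injective. Computing $\int aY_1Y_2$ in two ways gives $\theta_1m_2=\theta_2m_1$. So the bounded solutions span at most a line.

To construct one, let $F_k=\min(1,ke)-\beta_ke$, with $\beta_k\in[0,\int e]$ chosen so that $F_k\perp e$. Then $F_k\in\cK$, because $1/e$ is nondecreasing. For $0<\varepsilon<|E|$ put
\[
 Y_\varepsilon=\varepsilon(H+\varepsilon)^{-1}F_k=\varepsilon\int_0^\infty e^{-\varepsilon t}e^{-tH}F_k\,dt\in\cK\cap e^\perp .
\]
With $G_\varepsilon=(\varepsilon-\Delta)^{-1}$ we have $Y_\varepsilon=\varepsilon G_\varepsilon F_k+G_\varepsilon(aY_\varepsilon)$. Note that $\varepsilon G_\varepsilon1=1$ and $0\le\varepsilon G_\varepsilon e\le\varepsilon\|Ge\|_\infty$. We may therefore choose $k=k(\varepsilon)$ so that $\varepsilon G_\varepsilon F_k\to1$ boundedly and locally uniformly as $\varepsilon\to0$.

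Let $N_\varepsilon=1+\sup_{\operatorname{supp}a}|Y_\varepsilon|$. Along a subsequence, $1/N_\varepsilon\to\theta\ge0$, and $Y_\varepsilon/N_\varepsilon\to Y$ boundedly and locally uniformly. The limit satisfies
\[
 Y=\theta+G(aY),\qquad \theta+\sup_{\operatorname{supp}a}|Y|=1 .
\]
Thus $Y\ne0$. Moreover $Y/e$ is nondecreasing and $\int Ye=0$, which forces $Y(0)<0$. The last assertion is \eqref{eq:mass}.
\end{proof}

\section{Equilibria and the density Hessian}\label{sec:equil}

From now on Hypothesis~\ref{hyp} is in force, and $n=1/(\gamma_0-1)\in(1,3)$. The function $f$ is $C^1$, and $f^{(j)}(\tau)\asymp\tau^{n-j}$ as $\tau\downarrow0$ for $j=0,1,2$. For a star put
\[
 a=f'(w)\one_\Omega,\qquad H=-\Delta-a,\qquad T=a^{1/2}Ga^{1/2}.
\]
The function $a$ is continuous, and it equals $4\pi/h'(\rho)$ in $\Omega$. The density is Lipschitz, $w\in C^{2,1/2}_{\rm loc}$, and
\begin{equation}\label{eq:w}
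 -\Delta w=f(w)\one_\Omega-2\omega^2\quad\text{in }\R^3 .
\end{equation}
Hence $H$ annihilates the derivatives of $w$ along translations and rotations.

The operator $T$ is compact and nonnegative on $L^2$, and
\[
 Q[a^{1/2}g]=4\pi\langle(1-T)g,g\rangle .
\]
It depends continuously on the star in operator norm, and $a^{1/2}$ does so in the uniform norm. Consequently the Morse indices of the forms used below are locally constant wherever those forms are nondegenerate. The operators of $Q$ and $Q_J$ are
\[
 \cL\sigma=h'(\rho)\sigma-4\pi G\sigma,\qquad
 \cL_J\sigma=\cL\sigma+\frac{\omega^2}{I}\Big(\int r^2\sigma\Big)r^2 .
\]

We have $w_z=G(aw_z)$, and $aw_z=4\pi\rho_z\le0$ for $z>0$. By the maximum principle and Hopf's lemma, $w_z/z<0$ everywhere. On functions odd in $z$, the operator $T$ acts through the positive Dirichlet kernel of a half-space. It has the eigenfunction $a^{1/2}w_z$, which is of one sign there. By the Perron--Frobenius theorem,
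\begin{equation}\label{eq:odd}
 Q\ge0\ \text{ on all $z$-odd densities, with kernel }\R\,\partial_z\rho .
\end{equation}
Let $X^{\rm ev}$ consist of the even axisymmetric densities, and put $X_0^{\rm ev}=X_0\cap X^{\rm ev}$. For a regular star, \eqref{eq:CLW} and \eqref{eq:odd} give
\begin{equation}\label{eq:N}
 N_+=n^-(Q_J|_{X_0^{\rm ev}}).
\end{equation}

For a quarter-space $\Sigma$, let $G_\Sigma$ be the Dirichlet Green operator and $T_\Sigma=a^{1/2}G_\Sigma a^{1/2}$.

\begin{lemma}\label{lem:mp}
Suppose that $u\in C(\overline\Sigma)$ vanishes on $\partial\Sigma$ and at infinity, and that $Hu$ is a nonnegative nonzero distribution in $\Sigma$. Then $\|T_\Sigma\|\ne1$. If $\|T_\Sigma\|<1$, then $u>0$ in $\Sigma$.
\end{lemma}

\begin{proof}
The function $S=u-G_\Sigma(au)$ is superharmonic and not harmonic. It vanishes on $\partial\Sigma$ and at infinity, so $S>0$. Also $(1-T_\Sigma)a^{1/2}u=a^{1/2}S$.

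If $\|T_\Sigma\|=1$, there is a nonzero $g\ge0$ with $T_\Sigma g=g$. Pairing with $g$ gives the contradiction $\langle a^{1/2}S,g\rangle=0$. If $\|T_\Sigma\|<1$, the Neumann series gives $au\ge0$, and hence $u\ge S$.
\end{proof}

\begin{lemma}\label{lem:oblate}
Every star satisfies $zw_r-rw_z\ge\omega^2rz$ for $r,z>0$. In particular, $w_{rr}(0)-w_{zz}(0)\ge\omega^2$. A star with $\omega=0$ is spherical.
\end{lemma}

\begin{proof}
Let $\Sigma=\{x>0,z>0\}$. Then $T_\Sigma$ represents $T$ on the functions odd in both $x$ and $z$, so $\|T_\Sigma\|<1$ by \eqref{eq:odd}. The function
\[
 u=zU_x-xU_z=zw_x-xw_z-\omega^2xz
\]
vanishes on $\partial\Sigma$ and at infinity, and $Hu=\omega^2axz$. If $\omega>0$, then $u>0$ by Lemma~\ref{lem:mp}. If $\omega=0$, then $u=G_\Sigma(au)$, so $u=0$.
\end{proof}

We next describe the stars near a regular star $(\bar\rho,\bar\omega)$. Choose a smooth, even, axisymmetric neighborhood $D$ of its support, so small that $\bar w<0$ on $\overline D\setminus\operatorname{supp}\bar\rho$. Let $\mathcal Y$ consist of the even axisymmetric functions in $C^1(\overline D)$.

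By \cite[Lemma~B.1]{CLW}, the maps $w\mapsto f(w)\in L^1(D)$ and $w\mapsto G(f(w)\one_D)\in\mathcal Y$ are $C^2$ near $\bar w$. That lemma requires that $\bar w$ be negative on $\partial D$ and have nonzero gradient on its zero set, as it does here. The derivative of the second map is the compact operator $v\mapsto G(av)$. Both maps are also jointly $C^2$ in $(w,f)$ for $f\in\mathcal P$.

\begin{lemma}\label{lem:chart}
The stars near $(\bar\rho,\bar\omega)$ are exactly the nearby solutions $(w,c,\omega)\in\mathcal Y\times\R\times[0,\infty)$ of
\begin{equation}\label{eq:chart}
 w-G(f(w)\one_D)-\tfrac12\omega^2r^2+c=0,
\end{equation}
with $4\pi\rho=f(w)\one_D$. They are regular. They are centrally condensed if $\bar\rho$ is, and they are spheroidal if $\bar w_r/r<0$ on $\operatorname{supp}\bar\rho$. All this remains true when $f$ is varied slightly in $\mathcal P$.
\end{lemma}

\begin{proof}
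By the Schauder estimates, nearby solutions are $C^2$-close to $\bar w$. Hence $w_z/z<0$ on $\overline D$. The zero set of $w$ is a small deformation of that of $\bar w$, so $\{w>0\}\cap D$ is connected. The other conditions are open in $C^2$.

Conversely, for a nearby star, $w$ is $C^1$-close to $\bar w$ and so is negative on $\partial D$. The connected set $\Omega$ must then equal $\{w>0\}\cap D$.
\end{proof}

Finally we recall the index formula for constraints \cite{Mad}. Let $B$ be a symmetric form represented by an invertible compact perturbation of the identity. Let $\ell_i=B(n_i,\cdot)$, $1\le i\le k$, be independent functionals, and put $\Gamma=(\ell_i(n_j))$. Then
\begin{equation}\label{eq:inertia}
 n^-\big(B|_{\bigcap\ker\ell_i}\big)=n^-(B)-\#\{\text{eigenvalues of $\Gamma$ that are}\le0\}.
\end{equation}
The restricted form is degenerate if and only if $\det\Gamma=0$.

\section{Spheroidal stars}\label{sec:sph}

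In this section $f$ is convex.

\begin{proposition}\label{prop:shape}
A spheroidal star of equatorial radius $R$ has the following properties.
\begin{enumerate}
\item $T$ has norm less than one on the functions odd in both $x$ and $y$. The same holds on each angular Fourier sector $|m|\ge2$, uniformly in $m$.
\item For each $z$, the function $w$ is strictly convex in $r^2$. Moreover $w_{rz}>0$ for $r,z>0$.
\item $\Omega=\{r<R,\ w>0\}$, and $w_r/r<0$ on $\overline\Omega$ except possibly at the equator.
\item If $f'$ is convex, then $a$ is nonincreasing and supermodular.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda\ge0$ let $\Sigma_\lambda=\{x>0,y>\lambda\}$ and $\Lambda(\lambda)=\|T_{\Sigma_\lambda}\|$. By dominated convergence for the Hilbert--Schmidt kernels, $\Lambda$ is continuous. It vanishes for $\lambda\ge R$. We show that it never equals one.

Let $0<\lambda<R$, and let a superscript $\lambda$ denote reflection in the plane $y=\lambda$. The function $\psi=-w_x$ solves $H\psi=0$ and is nonnegative on $\Omega\cap\{x>0\}$. Since $a$ is nonincreasing in $r$, we have $a^\lambda\ge a$ on $\Sigma_\lambda$. The difference $u=\psi^\lambda-\psi=U_x-(U_x)^\lambda$ vanishes on $\partial\Sigma_\lambda$ and at infinity, and
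\[
 Hu=(a^\lambda-a)\psi^\lambda\ge0\quad\text{in }\Sigma_\lambda .
\]
The nonempty open set $\Omega\cap\{x>0,\ y<2\lambda-R\}$ is reflected into $\Sigma_\lambda\setminus\Omega$. The function $\psi$ does not vanish identically on it, because $w$ falls to zero along each line parallel to the $x$-axis. So $Hu\ne0$, and Lemma~\ref{lem:mp} gives $\Lambda(\lambda)\ne1$.

For $\lambda=0$ take $u=U_{xy}=w_{xy}$. Approximate $f$ in $C^1$ by smooth convex functions $f_k$ that vanish near $(-\infty,0]$. Differentiating \eqref{eq:w} gives
\[
 Hu=\lim_{k\to\infty}f_k''(w)\,w_xw_y\one_\Omega\ge0\quad\text{in }\Sigma_0 .
\]
Inside $\Omega$ this distribution equals $f''(w)w_xw_y$. It is nonzero, since $f''(\tau)>0$ for small $\tau>0$ and $w_r$ does not vanish identically near $\partial\Omega$. Hence $\Lambda(0)\ne1$, and by continuity $\Lambda(0)<1$.

This proves the first assertion of (1), which covers the sector $m=2$. The norm of $T$ on the sector $m$ is the supremum of $\int a|\phi|^2/\int|\nabla\phi|^2$ over that sector, and so it is nonincreasing in $|m|$. This proves (1).

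Lemma~\ref{lem:mp} now gives $w_{xy}>0$ on $\Sigma_0$. With $s=r^2$ we have $w_{xy}=4xy\,w_{ss}$, so $w$ is strictly convex in $s$. The same computation applies to $w_{xz}$ on $\{x>0,z>0\}$, where $\|T_\Sigma\|<1$ is already known. This proves (2).

For $r<R$ we have $w(r,0)>0$, and $w$ decreases strictly in $|z|$. Hence $\Omega=\{r<R,w>0\}$. The same monotonicity shows that the equator is the only part of $\overline\Omega$ with $r=R$. Suppose that $w_s\ge0$ at a point $(r,z)\in\overline\Omega$ with $r<R$. By (2), $w(r',z)>w(r,z)\ge0$ for $r<r'<R$. Then $\rho(r',z)>\rho(r,z)$, which is impossible. This proves (3).

For (4), approximate $f'$ uniformly by smooth, convex, nondecreasing functions $\chi_k$ that vanish near $(-\infty,0]$. The functions $\chi_k(w)\one_\Omega$ are $C^2$, and for $r,z>0$
\[
 \partial_r\partial_z\big(\chi_k(w)\one_\Omega\big)=\big(\chi_k''(w)w_rw_z+\chi_k'(w)w_{rz}\big)\one_\Omega\ge0 .
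\]
They are therefore supermodular, and so is their limit $a$.
\end{proof}

\begin{proposition}\label{prop:compact}
The spheroidal stars whose central densities lie in a compact subset of $(0,\infty)$ form a compact set.
\end{proposition}

\begin{proof}
Since $w$ has a local maximum at the origin, \eqref{eq:w} gives $2\omega^2\le f(w(0))$. Lemma~\ref{lem:oblate} shows that $w$ increases along meridian circles toward the equatorial plane, so $\Omega\subset B_R$. If $R$ is bounded, the densities are uniformly Lipschitz, and their limits are spheroidal stars. It remains to bound $R$.

Suppose that $R_k\to\infty$. On $\{r<R_k\}$ we have
\[
 w_k\le w_k(0),\qquad w_k(r,0)\ge0,\qquad -\Delta w_k=f(w_k)-2\omega_k^2 .
\]
Apply Harnack's inequality to $w_k(0)-w_k$. It bounds $w_k$ on any ball centered in the equatorial plane whose double lies in $\{r<R_k\}$, by a constant that depends only on the radius. A subsequence converges in $C^1_{\rm loc}$ to a solution of $-\Delta w=f(w)-2\omega^2$ on $\R^3$ with $w(0)>0$. By Proposition~\ref{prop:shape}(1),
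\begin{equation}\label{eq:hardy}
 \int f'(w)\phi^2\le\int|\nabla\phi|^2\qquad\text{for }\phi\in C_c^\infty(\{x>0,y>0\}).
\end{equation}

The limit $w$ is convex in $r^2$ and bounded above, so it is nonincreasing in $r$. The function $w^*(z)=\lim_{r\to\infty}w(r,z)$ is finite and has its maximum $w^*(0)\ge0$ at $z=0$. It solves $-w^*_{zz}=f(w^*)-2\omega^2$.

If $w^*(0)>0$, then $f'(w)\ge b>0$ on a slab $|z|<\delta$. The operator $-\partial_z^2-b\one_{|z|<\delta}$ has a negative eigenvalue on the line. Hence \eqref{eq:hardy} fails for a suitable $\phi=\chi(x/L,y/L)\eta(z)$ with $L$ large.

So $w^*(0)=0$. Then $w^*$ is convex and nonpositive, which gives $w^*\equiv0$ and $\omega=0$. Now $w$ is nonnegative, superharmonic and nonzero. Thus $w\ge C/|p|$ and $f'(w)\ge C|p|^{1-n}$ for $|p|\ge1$. Since $n<3$, dilations of a fixed test function contradict \eqref{eq:hardy}.
\end{proof}

\section{Turning points for a generic pressure law}\label{sec:gen}

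The following lemma shows that every neutral mode is detected by some change of the pressure law.

\begin{lemma}\label{lem:detect}
Consider a centrally condensed star with $\omega>0$ and with $w(0)$ in the interior of $K$. Let $\phi$ be an even axisymmetric solution of $H\phi=0$ on $\R^3$. If
\[
 \int_\Omega g(w)\,\phi=0\qquad\text{for all $g\in C^4(\R)$ supported in $K$},
\]
then $\phi=0$.
\end{lemma}

\begin{proof}
By approximation, $\phi$ has zero integral over $\Omega_t=\Omega\cap\{w>w(0)-t\}$ for all small $t>0$. By Lemma~\ref{lem:oblate},
\[
 w=w(0)-\alpha r^2-\beta z^2+o(|p|^2),\qquad 0<\alpha<\beta .
\]
The maximum is attained only at the origin, so the sets $t^{-1/2}\Omega_t$ converge to the spheroid $\mathcal E=\{\alpha r^2+\beta z^2<1\}$.

Suppose that $\phi\ne0$. Since $|\Delta\phi|\le C|\phi|$, strong unique continuation \cite{Ar} shows that $\phi$ vanishes at most to finite order at the origin. By \cite{HW}, $\phi=\mathsf h+o(|p|^\ell)$, where $\mathsf h\ne0$ is a homogeneous harmonic polynomial of some degree $\ell\ge0$. Rescaling gives $\int_{\mathcal E}\mathsf h=0$.

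The polynomial $\mathsf h$ is axisymmetric and even in $z$. Hence $\ell$ is even, and $\mathsf h$ is a nonzero multiple of the average of $(z+ix)^\ell$ over rotations about the $z$-axis. For real $\xi$ we have
\[
 \int_{B_1}(\xi\cdot p)^\ell\,dp=C_\ell\,(\xi\cdot\xi)^{\ell/2},\qquad C_\ell>0 .
\]
Both sides are polynomials in $\xi$, so the identity also holds for complex $\xi$. Therefore
\[
 \int_{\mathcal E}(z+ix)^\ell\,dp=\frac{C_\ell}{\alpha\sqrt\beta}\Big(\frac1\beta-\frac1\alpha\Big)^{\ell/2}\ne0 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Consider a triple consisting of a law $f\in\mathcal P$, a number $J>0$ and a star in the corresponding set $\mathcal C$. By Lemma~\ref{lem:chart}, the nearby triples are the zeros of the $C^2$ map
\[
 \mathcal F(w,c,\omega;f,J)=\Big(w-G(f(w)\one_D)-\tfrac12\omega^2r^2+c,\ \ \frac{\omega}{4\pi}\int_Dr^2f(w)-J\Big)\in\mathcal Y\times\R .
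\]
Its derivative with respect to $(w,c,\omega)$ is Fredholm of index one.

We claim that the full derivative is onto at each zero. Variation of $J$ covers the second component. In the first component the range contains that of $v\mapsto v-G(av)$. By the Fredholm alternative and the symmetry of $G$, the functionals that annihilate the latter range are
\[
 v\mapsto\int a\phi v,\qquad\text{where }\phi=G(a\phi)\in\mathcal Y .
\]
If such a functional also annihilates every variation $G(g(w)\one_D)$ of the law, then $\int_\Omega g(w)\phi=0$ for all $g$. Lemma~\ref{lem:detect} gives $\phi=0$, which proves the claim.

The zero set of $\mathcal F$ is thus a separable $C^2$ Banach manifold. Its projection to the parameters $(f,J)$ is a $C^2$ Fredholm map of index one. By the Sard--Smale theorem \cite{Smale}, a $C^k$ Fredholm map of index less than $k$ on such a manifold has a residual set of regular values. Countably many neighborhoods of this kind cover all triples. Hence, for a residual set of $(f,J)$, the derivative of $\mathcal F$ in $(w,c,\omega)$ is onto at every star of $\mathcal C$. Then $\mathcal C$ is locally a regular $C^2$ curve, and the kernel of this derivative is its tangent line.

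Let $(v,\dot c,\dot\omega)$ lie in that kernel, and put $\sigma=av/4\pi$. The second component gives $\dot\omega=-(\omega/I)\int r^2\sigma$. The first then becomes
\begin{equation}\label{eq:tangent}
 \cL_J\sigma=-\dot c .
\end{equation}
Conversely, a solution $(\sigma,\dot c)\in X^{\rm ev}\times\R$ of \eqref{eq:tangent} has bounded $\sigma$ and comes from a unique element of the kernel. So the solutions of \eqref{eq:tangent} are exactly the multiples of $(\rho',c')$. Here $\rho'\ne0$ and $\int\rho'=M'$.

A null vector of $Q_J|_{X_0^{\rm ev}}$ is a solution of \eqref{eq:tangent} with zero mass. One exists if and only if $M'=0$. If $c'=0$, then $\rho'$ spans the kernel of $\cL_J$ on $X^{\rm ev}$, and the constant $1$ is not in the range. The Fredholm alternative then gives $\int\rho'\ne0$. Together with \eqref{eq:odd}, this proves (1).

Where $M'\ne0$, the form in \eqref{eq:N} is nondegenerate, so $N_+$ is locally constant. Near a point with $M'=0$ we have $c'\ne0$. There $\cL_J$ is invertible on $X^{\rm ev}$ and has constant Morse index, and $\int\cL_J^{-1}1=-M'/c'$. Formula \eqref{eq:inertia} proves (2).

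Now let $f$ be convex. Being spheroidal is a closed condition. By Proposition~\ref{prop:shape}(3), a regular spheroidal star has $w_r/r<0$ on $\overline\Omega$. It is therefore centrally condensed, and by Lemma~\ref{lem:chart} its neighbors are spheroidal. So the spheroidal stars form a union of components of $\mathcal C$. By Proposition~\ref{prop:compact}, any sequence of them has a subsequence that converges to a spheroidal star with angular momentum $J$. The limit belongs to $\mathcal C$ unless it is at mass shedding or $w(0)\in\partial K$. This proves (3).
\end{proof}

\section{Turning points under a convexity condition}\label{sec:conv}

Assume now that $f'$ is convex. Since $f'$ vanishes on $(-\infty,0]$, it is nondecreasing, and Section~\ref{sec:sph} applies.

Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $T$ on even axisymmetric functions. The even Green kernel of the half-space is strictly larger than the odd one. Testing with $a^{1/2}|w_z|$ therefore gives $t_1>1$. By the Birman--Schwinger principle, the number of negative eigenvalues of $H$ in a symmetry class equals the number of eigenvalues of $T$ above one in that class. In view of Proposition~\ref{prop:shape}(4), Theorem~\ref{thm:osc} applies to every spheroidal star with $t_2\le1$.

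\begin{proposition}\label{prop:graph}
Near a regular spheroidal star with $t_2\le1$, the set of stars is a $C^1$ graph over $(\mu,\omega)$ and consists of regular spheroidal stars. At the given star $\partial_\mu c\ge0$. Equality holds if and only if $t_2=1$, and in that case $\partial_\mu M<0$.
\end{proposition}

\begin{proof}
Eliminating $c$ from \eqref{eq:chart} by the condition $w(0)=h(\mu)$ gives
\[
 w=h(\mu)+G(f(w)\one_D)-G(f(w)\one_D)(0)+\tfrac12\omega^2r^2 .
\]
The linearization $v\mapsto v-G(av)+G(av)(0)$ is a compact perturbation of the identity on $\mathcal Y$. An element of its kernel extends to a bounded symmetric solution of $Hv=0$ with $v(0)=0$. It vanishes by Theorem~\ref{thm:osc}(2). The implicit function theorem, Lemma~\ref{lem:chart} and Proposition~\ref{prop:shape}(3) prove the first assertion.

The derivative $\partial_\mu w$ is a bounded solution of $Hv=0$. Its value at the origin is $h'(\mu)$, and its limit at infinity is $-\partial_\mu c$. With $Y$ as in Theorem~\ref{thm:osc}(2), it follows that
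\[
 \partial_\mu w=h'(\mu)\frac{Y}{Y(0)},\qquad
 \partial_\mu c=-h'(\mu)\frac{Y(\infty)}{Y(0)},\qquad
 \partial_\mu M=\frac{h'(\mu)}{4\pi Y(0)}\int aY .
\]
Finally, $Y(\infty)=0$ exactly when $1$ is an eigenvalue of $T$ in this class, that is, when $t_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
(1) By Lemma~\ref{lem:oblate}, the only star with $\omega=0$ and central density $\mu$ is the spherical one. For $\mu<\mu_e$, its form $Q$ has one negative direction and no kernel on $X^{\rm ev}$; see \cite[Lemma~5.1]{CLW}, which rests on \cite{LZ}. Thus $t_2<1$ at $\omega=0$.

Let $[0,\omega_*(\mu))$ be the maximal interval on which there is a continuous path of regular spheroidal stars with central density $\mu$ and $t_2<1$. Proposition~\ref{prop:graph} shows that $\omega_*(\mu)>0$, that the path is unique, and that $\partial_\mu c>0$ on it. Covering compact pieces of the path by finitely many graphs shows that $\mathcal D$ is open and that the family is $C^1$.

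By Proposition~\ref{prop:compact}, $\omega_*(\mu)$ is finite and the path has limit stars as $\omega\uparrow\omega_*(\mu)$. Suppose that one of them is regular. It has $t_2\le1$, so Proposition~\ref{prop:graph} provides a graph through it. The path meets this graph at angular velocities arbitrarily close to $\omega_*(\mu)$. By local uniqueness it stays on the graph from then on, and so it converges. Maximality forces $t_2=1$ at the limit. Hence $\partial_\mu c=0$ and $\partial_\mu M<0$ there.

(2) Since $\partial_\mu c>0$, we may use $(c,\omega)$ as local coordinates on $\mathcal D$. Subscripts will denote derivatives in these coordinates. Differentiating \eqref{eq:eq} gives $\cL\rho_c=-1$ and $\cL\rho_\omega=\omega r^2$.

On $X^{\rm ev}\times\R$ the form $B[(\sigma,\nu)]=Q[\sigma]+I\nu^2$ is nondegenerate and has index one. Its restriction to the common kernel of
\[
 \ell_1=\int\sigma,\qquad \ell_2=\omega\int r^2\sigma+I\nu
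\]
is $Q_J|_{X_0^{\rm ev}}$. These functionals are represented by $n_1=(-\rho_c,0)$ and $n_2=(\rho_\omega,1)$. Hence
\begin{equation}\label{eq:Gamma}
 \Gamma=\begin{pmatrix}-M_c&M_\omega\\-J_c&J_\omega\end{pmatrix},\qquad
 J_c=-M_\omega,\qquad \det\Gamma=-\frac{\Theta}{\partial_\mu c}.
\end{equation}
By \eqref{eq:N} and \eqref{eq:inertia}, $\Gamma$ has exactly $1-N_+$ nonpositive eigenvalues. If $N_+=1$, then $\Gamma$ is positive definite, so $\Theta<0$ and $\partial_\mu M<0$. If $N_+=0$, then $\Gamma$ has one positive and one nonpositive eigenvalue, so $\Theta\ge0$. If $\Theta>0$, the form $Q_J|_{X_0^{\rm ev}}$ is also nondegenerate, and hence positive definite.

(3) The form and the constraints split according to parity in $z$ and angular Fourier mode $m$. Outside $X^{\rm ev}$ we have $Q_J=Q$. We show that $Q$ is positive definite on all the remaining constrained sectors.

On $z$-odd densities this follows from \eqref{eq:odd}, because $\int z\,\partial_z\rho\ne0$. For $|m|\ge2$ it follows from Proposition~\ref{prop:shape}(1). By rotational symmetry, it remains to consider the densities $x\chi(r,|z|)$, with the constraint $\int x\sigma=0$. Differentiating \eqref{eq:eq} in $x$ gives
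\begin{equation}\label{eq:x}
 \cL\,\partial_x\rho=\omega^2x,\qquad Q[\partial_x\rho]=-\omega^2M .
\end{equation}

Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $T$ in this sector. If $\omega=0$, the argument for \eqref{eq:odd} gives $s_1=1>s_2$, with kernel $\R\,\partial_x\rho$. The constraint removes this kernel. If $\omega>0$, then $s_1>1$ by \eqref{eq:x}.

Suppose that $s_2=1$ at some point of the path. We have $\Delta_{\R^3}(x\chi)=x\,\Delta_{\R^5}\chi$, so this sector is unitarily equivalent to the symmetric class in $\R^5$. There $H$ has exactly one negative eigenvalue. It also has a kernel, because a solution of $\chi=G(a\chi)$ in $\R^5$ decays like $|p|^{-3}$ and so is square integrable. Theorem~\ref{thm:osc}(1) provides $\chi\in\ker H$ with $\int_{\R^5}a\chi>0$. Then $\sigma=ax\chi$ satisfies $\cL\sigma=0$ and $\int_{\R^3}x\sigma>0$. Pairing the first identity in \eqref{eq:x} with $\sigma$ gives $\omega^2\int x\sigma=0$, a contradiction.

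By continuity, $s_2<1$ along the whole path. For $\omega>0$, the form $Q$ is therefore nondegenerate of index one on this sector. By \eqref{eq:x}, the constraint says that $\sigma$ is $Q$-orthogonal to the negative vector $\partial_x\rho$. Hence $Q$ is positive definite under the constraint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Here $2\le n<3$. The scaling $w\mapsto\lambda w(\lambda^{(n-1)/2}\,\cdot)$ maps stars to stars and sends $(c,\omega)$ to $(\lambda c,\lambda^{n/2}\omega)$. Differentiating at $\lambda=1$ gives
\[
 2cM_c+n\omega M_\omega=(3-n)M,\qquad 2cJ_c+n\omega J_\omega=(5-2n)J .
\]
Multiply \eqref{eq:eq} by $\rho$, integrate, and use the virial identity $\int\rho U=6\int P+2\omega J$. The result is
\[
 cM=(5-n)\int P+\tfrac52\omega J>\tfrac52\omega J .
\]

If $M_c>0$, the matrix $\Gamma$ in \eqref{eq:Gamma} has a negative eigenvalue. Its other eigenvalue is positive, so $\Theta>0$. This case includes $\omega=0$.

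Otherwise $\omega>0$ and $Z:=\omega M_\omega\ge Z_0:=(3-n)M/n$. The scaling identities and $J_c=-M_\omega$ give
\[
 -2cn\omega^2\det\Gamma=\big((3-n)M-nZ\big)\big((5-2n)\omega J+2cZ\big)+2cnZ^2 .
\]
The right side is affine in $Z$ and equals $2cnZ_0^2>0$ at $Z=Z_0$. Its slope is
\[
 2(3-n)cM-n(5-2n)\omega J\ge(2n^2-10n+15)\,\omega J>0 .
\]
Hence $\det\Gamma<0$, and $\Theta>0$.
\end{proof}

\end{document}
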